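# A short proof of the Chaidez–Wormleighton capacity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaidez and Wormleighton proved that the algebraic capacities of a rational surface equal the ECH capacities of the toric domain over a Newton–Okounkov body with the same weight sequence. We derive this from Riemann–Roch, one tiling of a triangle, and three facts from Hutchings's original work on ECH capacities. The proof applies to any convex body with that weight sequence and needs no genericity assumption.

## 1. Introduction

### The theorem

Let $Y$ be a smooth complex projective rational surface and $A$ a big and nef $\mathbb R$-divisor on it. Put $I(D)=D\cdot(D-K_Y)$. For $k\ge0$, the algebraic capacities are
$$c_k^{\rm alg}(Y,A)=\inf\{A\cdot D:\ D\text{ a nef integral divisor},\ I(D)\ge 2k\}.$$

Let $Z$ be obtained from $\mathbb P^2$ by $n$ point blowups, possibly infinitely near. Let $H,E_1,\dots,E_n$ be the total transforms of a line and of the exceptional curves. We say that $(Y,A)$ *admits the weight sequence* $(c;a_1,\dots,a_n)$ if, for some such $Z$, there is a birational morphism $\varphi:Z\to Y$ with
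$$\varphi^*A=cH-\sum a_iE_i.$$
This includes every sequence admitted in the sense of [CW, §4.2].

Let $\mu(z)=(\pi|z_1|^2,\pi|z_2|^2)$. For a compact convex $\Delta\subset\mathbb R^2_{\ge0}$ with nonempty interior, put
$$X_\Delta=\mu^{-1}(\Delta),\qquad F_\Delta=\mu^{-1}(\operatorname{int}\Delta)\cong\mathbb T^2\times\operatorname{int}\Delta\subset T^*\mathbb T^2 .$$
The weight sequence of $\Delta$ is recalled in §3. We write $c_k$ for the ECH capacities.

**Main Theorem.** *If $(Y,A)$ admits the weight sequence of $\Delta$, then for all $k$*
$$c_k^{\rm alg}(Y,A)=c_k(F_\Delta)=c_k(X_\Delta).$$

In [CW, §1.3 and §4.3], $\Delta$ is assumed to be a Newton–Okounkov body of $(Y,A)$, and the second equality assumes that $\Delta$ is "$A$-generic". We use neither assumption.

Call a tuple $(d;m_1,\dots,m_n)$ of nonnegative integers *$k$-admissible* if
$$d(d+3)-\sum m_i(m_i+1)\ge 2k.$$
Given $(c;a_1,\dots,a_n)$, let
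$$W_k=\inf\Big\{cd-\sum a_im_i:\ (d;m)\text{ is $k$-admissible}\Big\}.$$
The Main Theorem follows at once from the next two statements, both proved in full below.

**Theorem A.** *If $(Y,A)$ admits $(c;a_1,\dots,a_n)$, then $c_k^{\rm alg}(Y,A)=W_k$.*

**Theorem B.** *If $\Delta$ has weight sequence $(c;a_1,\dots,a_n)$, then $c_k(F_\Delta)=c_k(X_\Delta)=W_k$.*

Theorem A also gives the other theorem of [CW, §1.3], that the weight sequence determines the algebraic capacities. The hypothesis made there about an effective anticanonical divisor is not needed.

### Previous proofs

The proof in [CW] compares the nef and effective cones of $Y$ with those of an auxiliary toric surface, using cone duality and [W2, Prop. 2.11]. It then quotes Wormleighton's toric correspondence [W1]. That correspondence rests on the computation of the ECH capacities of convex toric domains by Choi and Cristofaro-Gardiner [CG, Appendix A].

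The shortest alternative I know combines two other results.

* Li and Ning [LN] obtain a homological formula for $c_k^{\rm alg}$, which gives Theorem A for ample classes on blowups of $\mathbb P^2$. They use Seiberg–Witten and Gromov–Taubes invariants.
* Theorem B is the "subtraction formula" of [CG, Thm. A.1], extended to all convex bodies by Cristofaro-Gardiner, Magill and McDuff [CMM, §3.3]. These proofs compare convex lattice paths with concave ones and invoke the computation of the ECH capacities of concave toric domains [CCFHR].

### What is new

The contribution is the proof. Its main step is to treat the weights as *linear coordinates on convex sets*. Polarizing the area formula shows that, in these coordinates, mixed area is the intersection form $cd-\sum a_im_i$. The weights of a lattice polygon in Hutchings's formula are then already the required tuple $(d;m)$. A single tiling gives this identity, the admissibility of the tuple, and the packing needed for the opposite inequality.

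As a result, the proof uses no toric surface, no comparison of cones, no gauge theory on $Y$, and no theory of concave toric domains. Its only inputs from ECH are (E1)–(E3) in §4, on which both earlier routes also depend.

Several ingredients have precedents. The description of corner triangles by support functions, with the resulting area sum, appears in [KS]. Minkowski additivity of weights is observed, for another purpose, in [CW, §5.4]. Passing from effective to nef divisors by removing curves is an idea used in [CW2, W2]. The packing argument follows [CG, Appendix A].

An independent appendix reproves the embedding statement of [CW, §1.2].

## 2. Proof of Theorem A

The classes $H,E_1,\dots,E_n$ are effective and form an orthogonal basis of $\operatorname{Pic}Z$, with $H^2=1$, $E_i^2=-1$ and $K_Z=-3H+\sum E_i$. So for $D=dH-\sum m_iE_i$,
$$\varphi^*A\cdot D=cd-\sum a_im_i,\qquad I(D)=d(d+3)-\sum m_i(m_i+1).$$

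**Lower bound.** A nef integral divisor on $Y$ pulls back to a nef divisor $D$ on $Z$ with the same index $I$ and the same degree against $A$. Its coefficients $d=D\cdot H$ and $m_i=D\cdot E_i$ are nonnegative. Hence $c_k^{\rm alg}(Y,A)\ge W_k$.

**Upper bound.** Let $(d;m)$ be $k$-admissible and put $D=dH-\sum m_iE_i$. Since $H$ is nef and $(K_Z-D)\cdot H<0$, we have $h^2(D)=h^0(K_Z-D)=0$. Riemann–Roch gives $h^0(D)\ge1+I(D)/2>0$, so we may take $D$ effective.

The map $\varphi$ is a composition of contractions of $(-1)$-curves. Pushing a divisor forward under one contraction raises its index by $m(m+1)\ge0$, where $m\in\mathbb Z$ is its intersection number with the contracted curve. Hence $I(\varphi_*D)\ge2k$.

Among the finitely many integral divisors $G$ with $0\le G\le\varphi_*D$ and $I(G)\ge2k$, choose a minimal one. Suppose $G\cdot C<0$ for an irreducible curve $C$. Then $C$ is a component of $G$, and adjunction gives
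$$I(G-C)=I(G)-2\,G\cdot C+2p_a(C)-2\ \ge\ I(G).$$
This contradicts minimality, so $G$ is nef. As $A$ is nef,
$$c_k^{\rm alg}(Y,A)\le A\cdot G\le A\cdot\varphi_*D=cd-\sum a_im_i.\qquad\blacksquare$$

## 3. The tiling

Let $u_1=(1,0)$, $u_2=(0,1)$ and $u_0=(-1,-1)$. For a basis $u,v$ of $\mathbb Z^2$, write $(u,v)$ for the open cone $\mathbb R_{>0}u+\mathbb R_{>0}v$. Its *children* are $(u,u+v)$ and $(u+v,v)$. A *sector* is one of the three *roots* $(u_1,u_2)$, $(u_2,u_0)$, $(u_0,u_1)$, or a descendant of one. Any two sectors are nested or disjoint.

Let $Q\subset\mathbb R^2$ be nonempty, compact and convex, possibly a segment or a point. Put $h(w)=\min_{x\in Q}\langle w,x\rangle$. For each sector $\sigma=(u,v)$ define
$$c(Q)=-h(u_0)-h(u_1)-h(u_2),\qquad a_\sigma(Q)=h(u+v)-h(u)-h(v).$$
These numbers are nonnegative because $h$ is superadditive. They are the sizes of the triangles
$$T(Q)=\{x:\ \langle u_j,x\rangle\ge h(u_j)\text{ for }j=0,1,2\},$$
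$$T_\sigma(Q)=\{x:\ \langle u,x\rangle\ge h(u),\ \ \langle v,x\rangle\ge h(v),\ \ \langle u+v,x\rangle<h(u+v)\}.$$
Indeed, write $\triangle_a=\{s,t\ge0,\ s+t\le a\}$. Then $T(Q)$ is a translate of $\triangle_{c(Q)}$. In the unimodular coordinates $s=\langle u,x\rangle-h(u)$ and $t=\langle v,x\rangle-h(v)$,
$$T_\sigma(Q)=\{s,t\ge0,\ s+t<a_\sigma(Q)\}.\tag{1}$$

This is the usual weight expansion in closed form. One starts with the circumscribed triangle $T(Q)$. At a corner with inward normals $u,v$ one cuts off the largest standard triangle missing $Q$, which is $T_\sigma(Q)$. The two new corners correspond to the children of $\sigma$.

Accordingly, $\Delta$ *has weight sequence* $(c;a_1,\dots,a_n)$ if $c=c(\Delta)$, if $a_i=a_{\sigma_i}(\Delta)$ for distinct sectors $\sigma_i$, and if all other $a_\sigma(\Delta)$ vanish. When $0\in\Delta\subset\mathbb R^2_{\ge0}$, the corner at the origin contributes nothing and this is the definition of [CW, §3.2]. In general all three corners are cut, as in [CMM, §2].

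**Lemma.** *$T(Q)$ is the disjoint union of $Q$ and the triangles $T_\sigma(Q)$.*

*Proof.* Clearly $Q$ lies in $T(Q)$ and misses every $T_\sigma(Q)$. Fix $x\notin Q$ and consider the directions separating $x$ from $Q$:
$$N=\{w:\ \langle w,x\rangle<h(w)\}.$$
This is a nonempty open convex cone with $0\notin N$. Since $N$ is connected, we have the following equivalences.

* $x\in T(Q)$ $\iff$ $u_0,u_1,u_2\notin N$ $\iff$ $N$ lies in a root.
* $x\in T_{(u,v)}(Q)$ $\iff$ $u,v\notin N$ and $u+v\in N$ $\iff$ $N$ lies in $(u,v)$ but in neither child.

The sectors containing $N$ form a chain, and this chain is finite. To see this, fix a lattice vector in $N$. In each sector $(u,v)$ of the chain it equals $pu+qv$ with positive integers $p,q$, and $p+q$ drops on passing to a child.

Thus $x\in T(Q)$ exactly when the chain is nonempty, and $x\in T_\sigma(Q)$ exactly when $\sigma$ is its last member. $\blacksquare$

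Taking areas in the Lemma gives
$$2|Q|=c(Q)^2-\sum_\sigma a_\sigma(Q)^2.$$
The function $h$ is additive under Minkowski sums, so $c$ and $a_\sigma$ are too. Applying the area formula to $Q+R$, $Q$ and $R$ therefore computes the mixed area:
$$[Q,R]:=|Q+R|-|Q|-|R|=c(Q)c(R)-\sum_\sigma a_\sigma(Q)a_\sigma(R).\tag{2}$$

Now let $P$ be a convex lattice polygon, allowing segments and points. Then $d=c(P)$ and $m_\sigma=a_\sigma(P)$ are integers, and the coordinates in (1) preserve $\mathbb Z^2$. Counting lattice points in the Lemma gives
$$2\,\#(P\cap\mathbb Z^2)=(d+1)(d+2)-\sum_\sigma m_\sigma(m_\sigma+1).\tag{3}$$

## 4. Proof of Theorem B

The ECH capacities of a subset of a symplectic four-manifold are suprema over Liouville domains embedded in its interior [H1, §4]. In particular, they depend only on the interior. We use three results of Hutchings.

**(E1)** *Monotonicity and disjoint unions* [H1, Thm. 1.1, Prop. 1.5]. If $U_0\sqcup\dots\sqcup U_n$ embeds symplectically in $X$, then $\sum c_{k_i}(U_i)\le c_{k_0+\dots+k_n}(X)$.

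**(E2)** *The ball* [H1, Cor. 1.3]. If $d\ge0$ is an integer and $2k\le d(d+3)$, then $c_k(X_{\triangle_c})\le cd$.

**(E3)** *Convex subsets of $T^*\mathbb T^2$* ([H1, Thm. 1.11], stated without central symmetry in [H2, Thm. 4.14]). We have
$$c_k(F_\Delta)=\min\{[\Delta,P]:\ P\text{ a convex lattice polygon},\ \#(P\cap\mathbb Z^2)=k+1\}.$$

Hutchings writes the quantity minimized in (E3) as $\sum_e\max_{x\in\Delta}\langle e,x\rangle$, summed over the edge vectors of a lattice polygon. A quarter turn of the polygon replaces edge vectors by outer normals of the same length, and the sum becomes the standard formula for $[\Delta,P]$. We need only the inequality $\ge$ in (E3).

Since $F_\Delta\subset X_\Delta$, it suffices to prove $W_k\le c_k(F_\Delta)$ and $c_k(X_\Delta)\le W_k$.

**Proof that $W_k\le c_k(F_\Delta)$.** Let $P$ contain $k+1$ lattice points. Put $d=c(P)$ and $m_i=a_{\sigma_i}(P)$. Dropping the other sectors from the sum in (3) shows that $(d;m)$ is $k$-admissible. By (2),
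$$[\Delta,P]=cd-\sum a_im_i\ge W_k.$$
Now apply (E3).

**Proof that $c_k(X_\Delta)\le W_k$.** Let $(d;m)$ be $k$-admissible. We may discard the indices with $a_i=0$. Put $k_i=m_i(m_i+1)/2$ and $U_i=\mu^{-1}(\operatorname{int}T_{\sigma_i}(\Delta))$.

Unimodular affine maps lift to symplectomorphisms of $T^*\mathbb T^2$, so (1) gives $U_i\cong F_{\triangle_{a_i}}$. The triangle $\triangle_{a_i}$ has weight sequence $(a_i;\ )$. Applying the inequality just proved to this triangle gives
$$c_{k_i}(U_i)\ge a_i\min\{e\in\mathbb Z_{\ge0}:\ e(e+3)\ge m_i(m_i+1)\}=a_im_i .$$

By the Lemma, $\operatorname{int}X_\Delta$ and the $U_i$ are disjoint open subsets of $X_{T(\Delta)}$. Here $T(\Delta)=b+\triangle_c$ with $b\in\mathbb R^2_{\ge0}$. The interior of $X_{T(\Delta)}$ embeds symplectically in the ball $X_{\triangle_c}$: for each $j$ with $b_j>0$, subtract $b_j$ from $\pi|z_j|^2$ and keep $\arg z_j$ fixed.

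Admissibility says that $2(k+\sum k_i)\le d(d+3)$. So (E1) and (E2) give
$$c_k(X_\Delta)+\sum a_im_i\ \le\ c_{k+\sum k_i}(X_{\triangle_c})\ \le\ cd .$$
This proves Theorem B, and with it the Main Theorem. $\blacksquare$

### A remark on genericity

In [CW], $\Delta$ is called $A$-generic if it comes from a flag on a blowup $\pi:\widetilde Y\to Y$ whose curve $C$ satisfies $\pi^*A\cdot C>0$. The equality with $c_k(X_\Delta)$ is deduced there from the assertion that such a $\Delta$ is a moment domain, that is, contains a neighbourhood of $0$ in the quadrant.

This assertion holds when $A$ is ample and the flag lies on $Y$. For small $t\ge0$, the slice of $\Delta$ over $t$ is then $[0,(A-tC)\cdot C]$ by [LM, Thm. 6.4].

It can fail otherwise. Take $(\mathbb P^2,H)$, blow up the origin, and use the chart $x=st$, $y=t$ with the flag $(0,0)\in C=\{s=0\}$. Then $\pi^*H\cdot C=1$. But $x^iy^j$ has valuation $(i,i+j)$, so $\Delta$ is the triangle with vertices $(0,0),(0,1),(1,1)$, which is not a moment domain.

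Our proof does not use the assertion, so the capacity equalities of [CW] hold in all the cases stated there.

## Appendix. The embedding statement

This appendix is not needed for the Main Theorem, and its notation is independent. Here $\mu$ and $X_\Omega$ are defined in $\mathbb C^n$ by the same formulas.

**Proposition** [CW, §1.2]. *Let $Y$ be a smooth projective $n$-fold, $A$ an ample divisor with $mA$ integral, and $\omega_A$ a Kähler form in its class. Let $\nu$ be the valuation of a locally smooth flag $Y_\bullet$, and put $\Omega=\frac1m\operatorname{conv}\nu(H^0(mA)\setminus0)$. Then $\operatorname{int}X_\Omega$ embeds symplectically in $(Y,\omega_A)$.*

The proof in [CW] follows Kaveh [K] and uses a deformation to the normal cone and its gradient-Hamiltonian flow. Witt Nyström [WN] had earlier obtained Kähler embeddings by gluing potentials. Both arguments treat relatively compact subsets. We keep their rescaling of coordinates and then use only Moser's method. A patching argument as in [PV] gives the whole interior.

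*Proof.* Replacing $m$ by a multiple enlarges $\Omega$. After rescaling, we may therefore assume that $m=1$, that $A$ is very ample, and that each $\mathcal I_{Y_j}(A)$ is globally generated.

Choose coordinates at the flag point with $Y_{n-j}=\{z_1=\dots=z_j=0\}$. In a local trivialization, $\nu(s)$ is the lexicographically least exponent in the Taylor series of $s$. By global generation, the set $S$ of values of $\nu$ on $H^0(A)\setminus0$ contains $0,e_1,\dots,e_n$. Choose a basis of sections
$$s_\alpha=z^\alpha+\text{lexicographically higher terms},\qquad\alpha\in S.$$

*Step 1: rescale.* Take an integer $M>\max_{\alpha\in S}\sum_j\alpha_j$. Put $w_j=M^{n-j}$ and $\rho_t(z)=(t^{w_j}z_j)_j$. Then $w\cdot\beta>w\cdot\alpha$ whenever $\alpha\in S$ and $\beta\in\mathbb Z^n_{\ge0}$ is lexicographically larger. So $t^{-w\cdot\alpha}s_\alpha(\rho_tz)$ is holomorphic near $\{0\}\times\mathbb C^n$ and equals $z^\alpha$ at $t=0$.

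For $t>0$, let $\omega_t$ be the Fubini–Study form on $Y$ given by the basis $t^{-w\cdot\alpha}s_\alpha$. The family $\eta_t=\rho_t^*\omega_t$ extends smoothly to $t=0$ with
$$\eta_0=\tfrac{i}{2\pi}\partial\bar\partial\log\sum_{\alpha\in S}|z^\alpha|^2.$$
This form is Kähler on $\mathbb C^n$ because $0,e_1,\dots,e_n\in S$.

*Step 2: embed $(\mathbb C^n,\eta_0)$.* Moser's method, with the primitives given by the Fubini–Study potentials, yields a flow $g_t$ with $g_t^*\eta_t=\eta_0$. On the closed ball $B_j$ of radius $j$ it exists for $0\le t\le t_j$, where we take the $t_j>0$ decreasing. On the compact manifold $Y$, Moser's method gives a smooth family of symplectomorphisms $\psi_t:(Y,\omega_t)\to(Y,\omega_A)$ for $t>0$.

Thus $f_t=\psi_t\rho_tg_t$, for $0<t\le t_j$, is an isotopy of symplectic embeddings of $(B_j,\eta_0)$. Since $B_j$ is simply connected, the isotopy is generated by Hamiltonians, which we extend to $Y$. This gives symplectomorphisms $\chi_j$ of $Y$ with $\chi_jf_{t_{j+1}}=f_{t_j}$ on $B_j$. The embeddings $\chi_1\cdots\chi_{j-1}f_{t_j}|_{B_j}$ extend one another, so together they embed $(\mathbb C^n,\eta_0)$.

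*Step 3: identify the domain.* Put $r_j=|z_j|^2$, $p(r)=\sum_{\alpha\in S}r^\alpha$ and $x_j=r_j\,\partial_jp/p$. Off the coordinate hyperplanes, $\eta_0=\frac1{2\pi}\sum dx_j\wedge d\arg z_j$. Since $\partial_jp\ge1$, the map
$$\Psi(z)=\Big(z_j\sqrt{\partial_jp/(\pi p)}\Big)_j$$
is smooth. It preserves arguments and satisfies $\mu\circ\Psi=x$, so it pulls the standard form back to $\eta_0$.

By the classical moment map theorem [F, §4.2], the map $r\mapsto x=\sum\alpha r^\alpha/\sum r^\alpha$ sends each open face $\mathbb R^J_{>0}$ of the orthant bijectively onto the relative interior of $\operatorname{conv}(S\cap\mathbb R^J)=\Omega\cap\mathbb R^J$. Hence $\Psi$ is injective and its image contains $\operatorname{int}X_\Omega$. Composing $\Psi^{-1}$ with the embedding of Step 2 finishes the proof. $\blacksquare$
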